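\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\prefix}{\preccurlyeq}
\newcommand{\trans}{\mathcal{T}}
\DeclareMathOperator{\Extend}{Extend}

\title{Interactive Communication with Unknown Noise Rate: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two parties wish to carry out an $L$-bit protocol over a private channel on which an adversary flips a finite but unknown number $T$ of bits. Dani, Hayes, Movahedi, Saia and Young showed that $L+O\bigl(\sqrt{L(T+1)\log L}+T\bigr)$ bits suffice, with high probability in $L$. They use one algorithm for small $T$ and another for large $T$, and much of their analysis goes into reconciling the two parties' estimates of the noise.

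We give a short, self-contained proof of their theorem. One algorithm handles every $T$, and neither party estimates the noise. Instead, a round is one unit longer after a success and returns to its minimum length after a failure. Correctness follows from a single invariant, and the square root in the cost comes from the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

Must two parties measure the noise on their channel in order to adapt to it? Dani, Hayes, Movahedi, Saia and Young~\cite{DHMSY} showed how to simulate any protocol with small overhead when the amount of noise is unknown. In their algorithm each party counts errors and chooses a block length from that count. The two counts can drift apart, and controlling the drift is the most delicate part of the proof. We obtain the same theorem without counting errors.

\paragraph{Problem Overview}
Alice and Bob hold a protocol $\pi$ of known length $L$, designed for a noiseless channel. Their actual channel is subject to $T$ bit flips, placed by an adversary who knows $\pi$ and the simulation but sees neither their coins nor the channel. They share no randomness and have no bound on $T$. Each must output the transcript of $\pi$ and terminate.

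\paragraph{Our Results}
We prove the main theorem of~\cite{DHMSY} in the following form.

\begin{theorem}\label{thm:main}
For every $L\ge2$ and every finite, unknown number $T$ of adversarial bit flips, Algorithm~\ref{alg} succeeds with probability at least $1-1/L^2$. In every successful run, both parties output the transcript of $\pi$ and terminate, and the number of channel steps and the number of bits sent are both at most
\[
L+O\left(\sqrt{L(T+1)\log L}+T\right).
\]
\end{theorem}

As in the analysis of~\cite{DHMSY}, a run is \emph{successful} if it avoids an explicit list of bad events; ours opens Section~\ref{sec:analysis}. The statement in~\cite{DHMSY} asks for success probability $1-1/(L\log L)$ and for the same cost in expectation given success, so it follows from Theorem~\ref{thm:main}.

The original proof has more than thirty lemmas and invokes theorems on hashing, manipulation detection and error correction. Ours has six short lemmas and builds the one code it needs.

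\subsection{Related Work}

Coding for interactive communication began with Schulman~\cite{Schulman}. The pattern of running the protocol for a while, comparing hashes and rewinding goes back to that work. Haeupler~\cite{Haeupler} used it to obtain square-root overhead when the noise rate is known.

The closest work to ours is~\cite{DHMSY}, and we keep several of its ideas. A round consists of a message from Alice, a stretch of $\pi$, and a fingerprint from Bob. When Bob misses Alice's message, he sends random bits for a period that may cover several of her rounds. Control messages combine an algebraic manipulation detection (AMD) code with a linear code. Bits of $\pi$ are repeated more often as time passes, and silence is recognized by counting alternations. The polynomial in our fingerprint is the AMD polynomial of Cramer, Dodis, Fehr, Padr\'o and Wichs~\cite{CDFPW}.

Aggarwal, Dani, Hayes and Saia studied the same model for one-way messages~\cite{ADHS1} and for multiparty protocols~\cite{ADHS2}, where the general bound loses a logarithmic factor on $L$. From these papers we take a word length that grows logarithmically with the clock, and the use of silence as the receiver's final acknowledgment. Fargion, Gelles and Gupta~\cite{FGG} achieve failure probability $2^{-\Omega(L)}$ with $O(L+T)$ bits. None of these results gives leading term exactly $L$ for general protocols, and we know of no earlier proof of that bound besides~\cite{DHMSY}.

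Our rule for round sizes resembles the additive increase, and reset after a loss, of a TCP congestion window~\cite{Jacobson}. Our contribution is its use in this problem, together with the synchronization argument and the single analysis for all $T$ that it allows.

\subsection{Formal Model}

The model is that of~\cite{DHMSY}. For each history of fewer than $L$ bits, $\pi$ names the next speaker, who computes the next bit from the history and his or her input. The order of speaking is arbitrary. Any coins of $\pi$ are fixed as part of the inputs. We write $\trans$ for the noiseless transcript and $x\prefix y$ if $x$ is a prefix of $y$. Logarithms are to base~2.

\paragraph{Channel Steps}
The parties share a clock, and in each step a party may send one bit or listen. If one sends and the other listens, the bit arrives intact unless the adversary pays one flip. Nothing is assumed about steps in which both send. Privacy is used only as follows: when a party draws fresh coins and sends a word determined by them, the flips applied to that word are independent of those coins, given the past.

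\paragraph{Silence on the Channel}
During a stretch of steps in which nobody sends, a listener still hears bits. The adversary picks the first at no cost and pays one flip for each later change of value.

\subsection{Overview of Our Result}

\paragraph{Challenges}
The first challenge is to choose the round size. Long rounds are expensive to repeat, while short rounds spend too much on checks. We use sizes $1,2,3,\dots$ and start again after a failure. A streak of $m$ rounds lasts about $m^2$ units and wastes only $O(m)$ of them. So if $E$ errors cut $N$ units of time into streaks, the total waste is $O(\sqrt{N(E+1)})$, wherever the errors fall.

The second challenge is to keep the parties in step. After a round of size $s$, Alice's next round has size $s+1$ or $1$. If Bob cannot tell which, he waits $s+1$ units. In either case Alice is then starting a round of size~$1$.

The third challenge is heavy noise, under which each error must become more expensive for the adversary. This matters only after about $2L$ steps, when constant factors are affordable. The amount of repetition can therefore be read off the clock.

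\subsection{Paper Organization}

Section~\ref{sec:alg} presents the algorithm, and Section~\ref{sec:analysis} proves Theorem~\ref{thm:main}. Section~\ref{sec:remarks} has two remarks, and Section~\ref{sec:conc} concludes.

\section{Algorithm}\label{sec:alg}

\subsection{Overview, Notation and Definitions}

Time is divided in advance into \emph{slots} $n=1,2,\dots$. A slot carries one fingerprint or a few bits of $\pi$, according to the parameters in Figure~\ref{fig}. Note that $k_n$ is nondecreasing and is constant for $n\le L$, while $\ell_n$ is nonincreasing and satisfies $1\le\ell_n\le F_n$.

\begin{figure}[h]
\centering
\begin{tabular}{ll}
$k_n=\lceil\log(2\max\{L,n\})\rceil$ & Flips that a fingerprint in slot $n$ tolerates.\\[2pt]
$F_n=20k_n$ & Channel steps in slot $n$. We write $F=F_1=\Theta(\log L)$.\\[2pt]
$\ell_n=\min\{F,\lceil 2L/n\rceil\}$ & Bits of $\pi$ that slot $n$ can carry.\\[2pt]
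$\rho_n=\lfloor F_n/\ell_n\rfloor$ & Repetitions of each such bit.
\end{tabular}
\caption{Glossary of Notation}\label{fig}
\end{figure}

\subsection{Helper Functions}

\paragraph{Running the Protocol}
The procedure $\Extend(x,j)$ continues $\pi$ from history $x$ for $j$ slots and returns the resulting history. In slot $n$ the party appends $\ell_n$ bits, spending $\rho_n$ steps on each. If its current history names it as the speaker, it sends the next bit $\rho_n$ times and appends that bit. Otherwise it listens and appends the majority, with ties broken arbitrarily. It idles in leftover steps, and once its history has length $L$.

\paragraph{Fingerprinting}
Fix a slot $n$, and put $k=k_n$ and $q=2^{5k}$. A \emph{word} is one of the $q^4$ elements of $\{0,1\}^{20k}$. By the entropy bound for binomial sums, the number $V$ of words of weight at most $2k$ satisfies
\[
V\le 2^{20kH(1/10)}\le 2^{10k}=q^2 .
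\]
Hence there is an $\mathbb F_2$-linear map $C:\mathbb F_q^2\to\{0,1\}^{20k}$ that sends distinct inputs to words at distance more than $2k$. This is Varshamov's greedy construction: while the code has dimension less than $10k$, some word is at distance more than $2k$ from all of it, and we add that word to the basis.

Let $d$ be the odd member of $\{L+3,L+4\}$. For a bit string $x$ of length at most $L$, define
\[
P_x(z)=z^d+z^{|x|+1}+\sum_{i=1}^{|x|}x_iz^i\in\mathbb F_q[z].
\]
To send a \emph{fingerprint} of $x$, a party draws a fresh uniform $z\in\mathbb F_q$ and sends $C(z,P_x(z))$. A word \emph{matches} $y$ if it is within distance $k$ of $C(z',P_y(z'))$ for some $z'$. In particular, a fingerprint of $x$ still matches $x$ after at most $k$ flips. A word is \emph{quiet} if at most $k$ pairs of consecutive bits differ.

\begin{lemma}\label{lem:fp}
Let $x\ne y$ be strings of length at most $L$, and let $e$ be a fixed word.
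\begin{enumerate}
\item A fingerprint of $x$, with $e$ added to it, matches $y$ with probability at most $(L+3)/q$.
\item A uniform word matches $y$ with probability at most $1/q$, and is quiet with probability at most $1/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $C(z,P_x(z))+e$ is within distance $k$ of $C(z',P_y(z'))$. By linearity, $e$ is within distance $k$ of $C(\alpha,\beta)$, where $\alpha=z'-z$ and $\beta=P_y(z')-P_x(z)$. At most one codeword is that close to $e$, so $(\alpha,\beta)$ is determined by $e$ alone. Thus $z$ is a root of the fixed polynomial
\[
Q(Z)=P_y(Z+\alpha)-P_x(Z)-\beta ,
\]
which has degree at most $d-1\le L+3$. It remains to see that $Q\neq0$. If $\alpha\ne0$, the coefficient of $Z^{d-1}$ is $d\alpha=\alpha$, because the nonleading terms of $P_x$ and $P_y$ have degree at most $d-2$. If $\alpha=0$, then $P_y-P_x$ is nonzero and has no constant term. This proves (1).

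For (2), at most $qV\le q^3$ words match $y$. A word is determined by its first bit and the positions where it changes, so at most $2V\le q^3$ words are quiet.
\end{proof}

\subsection{Algorithm Overview}

\begin{algorithm}[t]
\caption{Interactive Communication}\label{alg}
\begin{minipage}[t]{.46\textwidth}
\textbf{ALICE'S PROTOCOL}
\begin{algorithmic}[1]
\State $a\gets$ empty string; $r\gets1$
\While{$|a|<L$}
  \State Send a fingerprint of $a$
  \State $x\gets\Extend(a,3r-2)$
  \State Receive a word $w$
  \If{$w$ matches $x$}
    \State $a\gets x$; $r\gets r+1$ \Comment{accept}
  \Else
    \State $r\gets1$
  \EndIf
\EndWhile
\Repeat
  \State Send a fingerprint of $a$
  \State Idle for one slot
  \State Receive a word $w$
\Until{$w$ is quiet}
\State Output $a$ and \textbf{leave}
\end{algorithmic}
\end{minipage}\hfill
\begin{minipage}[t]{.51\textwidth}
\textbf{BOB'S PROTOCOL}
\begin{algorithmic}[1]
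\State $b\gets$ empty string; $s\gets1$
\Loop
  \State Receive a word $w$
  \If{$w$ matches some prefix of $b$}
    \State $p\gets$ the longest such prefix
    \State \textbf{if} $|p|=L$ \textbf{then} output $p$ and \textbf{leave}
    \State \textbf{if} $p\ne b$ \textbf{then} $s\gets1$
    \State $b\gets\Extend(p,3s-2)$ \Comment{simulate}
    \State Send a fingerprint of $b$
    \State $s\gets s+1$
  \Else
    \State Send random bits for $3s-1$ slots \Comment{jam}
    \State $s\gets1$
  \EndIf
\EndLoop
\end{algorithmic}
\end{minipage}
\end{algorithm}

In Algorithm~\ref{alg}, Alice keeps the part $a$ of the transcript that she has verified, and Bob keeps only his latest attempt $b$. A \emph{round} of a party is one pass through one of its loops. A round that lasts $3j$ slots has \emph{size} $j$.

Alice opens each round with a fingerprint of $a$. By finding $a$ among the prefixes of $b$, Bob learns where to resume. He also learns whether she accepted his last attempt, and hence the size of her round. If he finds no match, he \emph{jams} with fresh uniform bits, which keeps the adversary from forging a reply.

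\paragraph{Handling Termination}
Bob leaves as soon as he recognizes a fingerprint of a complete transcript. Alice repeats that fingerprint, in rounds of size~$1$, until she hears silence in place of his jamming. Thus no fingerprint is tested after a party has left.

\section{Analysis}\label{sec:analysis}

There are two bad events. Each concerns a slot in which one party sends a fingerprint or jams, and the other tests the word received.
\begin{itemize}
\item[] \emph{False Match.} The word matches a string $y$ against which it is tested, although the sender was not sending a fingerprint of $y$.
\item[] \emph{False Silence.} The sender was jamming, but the word is quiet.
\end{itemize}
A run is \emph{successful} if neither ever occurs. We bound their probability in Section~\ref{sec:fail}. Until then we consider a fixed successful run, and the arguments are deterministic.

\subsection{Correctness and Termination}

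\begin{lemma}\label{lem:inv}
Whenever Bob starts a round:
\begin{enumerate}
\item $a\prefix b$ and $a\prefix\trans$; and
\item Alice also starts a round. Its size is $s$ if $a=b$ and $|a|<L$, and is $1$ otherwise.
\end{enumerate}
Consequently, Alice does not leave before Bob, and any output is $\trans$.
\end{lemma}

\begin{proof}
Both properties hold initially. Suppose they hold at the start of one of Bob's rounds. Alice sends a fingerprint of $a$, so Bob either finds $p=a$ or jams.

\emph{Case 1: Bob jams.} While he does so, Alice can neither accept nor leave, so each round she finishes is followed by one of size~$1$. His $3s$ slots are therefore filled exactly by one of her rounds of size $s$, or by $s$ of her rounds of size~$1$. Afterwards $a$ and $b$ are unchanged, $s=1$, and Alice starts a round of size~$1$.

\emph{Case 2: Bob finds $p=a$.} If $|a|=L$, he outputs $a=\trans$ and leaves. Otherwise, by (2), his line~7 makes $s=r$. The parties then extend $a$ over the same slots, each by at least one bit, and Bob sends a fingerprint of his new $b$. If Alice does not accept, then $a$ is a proper prefix of $b$ and $r=1$, as required. If she accepts, then $x=b$. Each new bit of this common string was computed by its proper speaker from the bits before it, so $x\prefix\trans$. Now $a=b$, and both $r$ and $s$ increase by one. Alice's next round has size $s$ if $|a|<L$ and size~$1$ otherwise.

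This completes the induction. Alice leaves in neither case, and she outputs $a$ only when $|a|=L$, so that $a=\trans$.
\end{proof}

\subsection{Cost}

From now on, \emph{the rounds of the run} are Bob's complete rounds, followed by Alice's rounds from the one in whose first slot Bob leaves. We call the latter \emph{closing} rounds; they have size~$1$. By Lemma~\ref{lem:inv}, the rounds of the run partition the time until both parties have left.

Call slot $n$ \emph{corrupted} if the adversary pays at least $k_n/\ell_n$ flips in it. An uncorrupted slot has fewer than $k_n$ flips. It also has fewer than $\rho_n/2$ flips, since $\rho_n\ge F_n/(2\ell_n)=10k_n/\ell_n$.

\begin{lemma}\label{lem:clean}
A round with no corrupted slot is followed by a larger round, unless it is Bob's last complete round or the last round of the run.
\end{lemma}

\begin{proof}
In a closing round, the channel is silent during the third slot. Every change of value there costs a flip, so Alice hears a quiet word and leaves.

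In a complete round of Bob's, he recognizes $a$, since $a\prefix b$. The parties then extend $a$ together, every majority is correct, and Bob's fingerprint matches. So Alice accepts, and $a=b$. Bob's next round therefore does not reset $s$ in line~7. If that round is complete, it is larger by one, whether he simulates or jams.
\end{proof}

\begin{lemma}\label{lem:streak}
Suppose a round ends with slot $N$, and $E$ of the first $N$ slots are corrupted. Then
\[
N\le L/\ell_N+8\sqrt{N(E+2)} .
\]
\end{lemma}

\begin{proof}
Each round has size $1$ or is one larger than its predecessor. So the rounds up to slot $N$ split into \emph{streaks}, where the $i$th streak has sizes $1,2,\dots,m_i$. By Lemma~\ref{lem:clean}, the last round of a streak contains a corrupted slot, unless it is Bob's last complete round or ends with slot $N$. Hence there are at most $E+2$ streaks.

Consider a streak with sizes $1,\dots,m$, and let $j\le m-2$. Bob simulated in its rounds $j$ and $j+1$, since jamming is followed by size~$1$. Also, he did not reset $s$ in round $j+1$. Thus $a=b$ and $|a|<L$ at the end of round $j$. It follows that each slot $n$ of round $j$, other than the first and last, contributed $\ell_n\ge\ell_N$ bits to $a$. Since $a$ never shrinks, there are at most $L/\ell_N$ such slots in all the streaks together.

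The streak has at most $8m$ other slots: at most $6m$ in its last two rounds, and two in each earlier round. Its total length is $3m(m+1)/2\ge m^2$ slots, so $\sum_i m_i^2\le N$. By Cauchy--Schwarz,
\[
N-L/\ell_N\le 8\sum_i m_i\le 8\sqrt{(E+2)\sum_i m_i^2}\le8\sqrt{N(E+2)} .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cost}
Both parties leave within $L+O\bigl(\sqrt{L(T+1)\log L}+T\bigr)$ channel steps.
\end{lemma}

\begin{proof}
Let $N$ and $E$ be as in Lemma~\ref{lem:streak}. The first $N$ slots take at most $NF_N$ steps. It suffices to bound this quantity for every such $N$, since that also shows that there are finitely many rounds.

\emph{Case 1: $NF\le2L$.} Here $N\le L$, so $F_N=F$, and also $\ell_N=F$. Every corrupted slot contains a flip, so $E\le T$. Multiplying the bound of Lemma~\ref{lem:streak} by $F$ gives
\[
NF_N\le L+8\sqrt{2LF(T+2)} .
\]

\emph{Case 2: $NF>2L$.} Here $\ell_N\ge2L/N$. Lemma~\ref{lem:streak} gives $N/2\le8\sqrt{N(E+2)}$, that is, $E\ge N/256-2$. Let $M=\lfloor N/1024\rfloor$. If $M=0$, then $NF_N=O(\log L)$ and we are done. Otherwise $N\le2^{11}M$ and $k_N\le k_M+11$, so $NF_N=O(Mk_M)$.

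Since $E\ge4M-2\ge2M$, at least $M$ corrupted slots come after slot $M$. Each costs at least $k_M/\ell_M$ flips, because $k_n/\ell_n$ is nondecreasing. Therefore
\[
Mk_M\le T\ell_M\le T\lceil 2L/M\rceil .
\]
If $M\ge L$, this gives $Mk_M\le2T$. If $M<L$, then $k_M=k_1$ and $\lceil2L/M\rceil\le3L/M$, so it gives $Mk_M\le\sqrt{3LTk_1}=O(\sqrt{LT\log L})$.
\end{proof}

\subsection{Failure Probabilities}\label{sec:fail}

\begin{lemma}\label{lem:fail}
The run is successful with probability at least $1-1/L^2$.
\end{lemma}

\begin{proof}
Condition on everything before slot $n$. This fixes what each party does in the slot, including the at most $L+1$ strings that a listener will test. Suppose one party sends a fingerprint or jams while the other listens, and condition also on the flips $e$ in the slot. By privacy, the sender's fresh coins are still uniform. In particular, a jamming word with $e$ added is uniform.

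By Lemma~\ref{lem:fp}, a bad event occurs in slot $n$ with probability at most $(L+1)(L+3)/2^{5k_n}$. This is at most $4L^2/(L+n)^5$, as $L\ge2$ and $2^{k_n}\ge L+n$. Finally,
\[
\sum_{n\ge1}\frac{4L^2}{(L+n)^5}\le4L^2\int_L^\infty\frac{du}{u^5}=\frac1{L^2} .\qedhere
\]
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:fail} gives the success probability. In a successful run, Lemma~\ref{lem:cost} shows that both parties leave after $t\le L+O\bigl(\sqrt{L(T+1)\log L}+T\bigr)$ steps, and by Lemma~\ref{lem:inv} both output $\trans$.

It remains to count bits, since both parties may send in the same step. Each bit of $\trans$ was transmitted in a round that Alice accepted, and in such a round the parties agree on every speaker. So at least $L$ steps have only one sender, and at most $2t-L=L+2(t-L)$ bits are sent.
\end{proof}

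\section{Some Additional Remarks}\label{sec:remarks}

\subsection*{How Much Privacy Is Used}

Some privacy is necessary when $T$ is unknown~\cite[Theorem~6.1]{DHMSY}. Our proof uses it only in Lemma~\ref{lem:fail}, one slot at a time. The theorem therefore still holds if the adversary sees the bits sent by $\Extend$ immediately, and sees each fingerprint or jamming word once its slot is over. In that case $T$ denotes the number of flips made in the run.

\subsection*{A Note on Computation}

There are only $2^{20k_n}=(L+n)^{O(1)}$ words in slot $n$. So the code $C$ can be built, and matches can be tested, by exhaustive search. Given access to the next-bit function of $\pi$, a successful run takes time polynomial in $L+T$.

\section{Conclusion}\label{sec:conc}

The bound of Dani et al.\ can be reached without estimating the noise. It is enough to lengthen rounds by one after each success, to reset them after a failure, and to let the clock set the redundancy.

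The factor $\log L$ under the square root comes from making fingerprints long enough that, with high probability, none of them fails. For a known rate of oblivious noise, Haeupler~\cite{Haeupler} avoids this factor by recovering from hash collisions. It would be interesting to know whether such recovery can be combined with the rule used here.

\end{document}
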